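\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cf}{\mathbf{1}}
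\newcommand{\too}{\longrightarrow}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cind}{c-ind}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cyc}{\mathrm{cyc}}

\title[Exceptional zeros over solvable number fields]{On the exceptional zero conjecture over solvable number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $p$ we prove the exceptional zero formula of Mazur, Tate and Teitelbaum for the base change of an elliptic curve over $\Q$ to any solvable Galois extension, twisted by any Hecke character of finite order and along any $\Z_p$-extension. We also treat totally real ground fields and $\Q$-curves. The main step is the equality of automorphic and arithmetic $\LI$-invariants for these curves.
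\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $A$ be a modular elliptic curve over a number field $K$ and let $p$ be an odd prime.
Assume that at each prime $\p\mid p$ the reduction of $A$ is good ordinary or multiplicative.
In the first case let $\alpha_\p$ be the unit root of Frobenius.
In the second case let $\alpha_\p$ be $1$ or $-1$ according as the reduction is split or not, and let $q_\p\in K_\p^\ast$ be the Tate period.

Fix an idele class character $\psi$ of $K$ of finite order, and let $\Gamma$ be the maximal $\Z_p$-free quotient of the idele class group.
Modular symbols provide a period $\Omega\in\C^\ast$ and an element $\Theta\in\Z_p[[\Gamma]]\otimes\overline{\Q}_p$ such that
\begin{align}\label{interpolation}
 \chi(\Theta)=\prod_{\p\mid p}e_\p(\psi\chi)\cdot\frac{L(A,\psi\chi,1)}{\Omega}
\end{align}
for all characters $\chi$ of $\Gamma$ of finite order (cf.~\cite{De} and Section \ref{secleading}). Here
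\begin{align*}
 e_\p(\omega)=\begin{cases}
 (1-\alpha_\p^{-1}\omega(\p)^{-1})(1-\alpha_\p^{-1}\omega(\p)) & \omega_\p\text{ unramified, good reduction,}\\
 1-\alpha_\p^{-1}\omega(\p)^{-1} & \omega_\p\text{ unramified, bad reduction,}\\
 \alpha_\p^{-n}\sum_{u\in(\OO_\p/\p^n)^\ast}\omega_\p(u\varpi_\p^{-n})\,\mathbf{e}_\p(u\varpi_\p^{-n}) & \omega_\p\text{ of conductor }\p^n,\ n\geq 1,
 \end{cases}
\end{align*}
with $\mathbf{e}_\p$ an additive character of conductor $\OO_\p$.
Let $S$ be the set of primes $\p\mid p$ with $e_\p(\psi)=0$ and put $r=|S|$.
The reduction at every $\p\in S$ is multiplicative.
A continuous homomorphism $\ell\colon\Gamma\to\Q_p$, with local components $\ell_\p\colon K_\p^\ast\to\Q_p$, gives the $p$-adic $L$-function
$$L_p(A,\psi,\ell,s)=\int_\Gamma\exp(s\,\ell)\,d\Theta,$$
defined for $s$ near $0$.
The cyclotomic one belongs to the homomorphism $\ell_{\cyc}$ whose components above $p$ are $\log_p\circ N_{K_\p/\Q_p}$.

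\begin{conjecture}[Exceptional zero conjecture]
For all $\psi$ and $\ell$ we have
\begin{align}\label{EZC}
 L_p(A,\psi,\ell,s)=\prod_{\p\in S}\frac{\ell_\p(q_\p)}{\ord_\p(q_\p)}\cdot\prod_{\p\mid p,\ \p\notin S}e_\p(\psi)\cdot\frac{L(A,\psi,1)}{\Omega}\cdot s^r+O(s^{r+1}).
\end{align}
\end{conjecture}

The statement does not depend on the choice of $\Omega$.
For $K=\Q$ it was formulated by Mazur, Tate and Teitelbaum \cite{MTT} and proved by Greenberg and Stevens \cite{GS}.
Hida \cite{H4} stated it for totally real fields, where it is a theorem of Spie\ss~\cite{Sp} that builds on work of Mok \cite{Mo}.
For arbitrary $K$ the conjecture (with $\psi=1$) is due to Deppe \cite{De}, who showed that the order of vanishing is at least $r$, and, in several variables, to Disegni \cite{Di}.

Few cases of \eqref{EZC} are known if $K$ has a complex place.
Base changes to imaginary quadratic fields are treated in \cite{Di} and \cite{BW1}, and base changes to certain Kummer extensions in \cite{Del}.
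The method of Spie\ss\ gives a formula of the right shape over any field, but with automorphic $\LI$-invariants in place of the quotients $\ell_\p(q_\p)/\ord_\p(q_\p)$.
That the two agree is a conjecture in its own right, on which the theory of Darmon points in arbitrary signature rests (cf.~\cite{GMS}).
Gehrmann \cite{Ge} studied it for abelian base change by factoring $L$-functions.
This requires a non-vanishing hypothesis for central values.

We prove the following.

\begin{theorem}
Let $K/\Q$ be a finite solvable Galois extension and let $A$ be the base change to $K$ of an elliptic curve over $\Q$. Suppose that $A$ has multiplicative reduction above the odd prime $p$.
Then \eqref{EZC} holds for all $\psi$ and all $\ell$.
Moreover, $L_p(A,\psi,\ell_{\cyc},s)$ vanishes at $s=0$ to order exactly $r$ if and only if $L(A,\psi,1)\neq 0$.
\end{theorem}

The field $K$ need not be totally real or CM, the prime $p$ may ramify in it, and $\psi$ need not come from a subfield.
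Our general result, Theorem \ref{MainTheorem}, allows a totally real ground field.
For the cyclotomic $p$-adic $L$-function it also covers non-Galois towers of cyclic extensions, quadratic twists and $\Q$-curves.
The corresponding equality of $\LI$-invariants is Theorem \ref{equality}.
We prove nothing new about curves that are unrelated to Hilbert modular forms.

Chapter 1 applies to every modular curve $A$ as above.
We consider modular symbols with values in duals of principal series representations and define automorphic $\LI$-invariants.
Proposition \ref{deformation} shows that a deformation of the modular symbol forces an $\LI$-invariant to vanish.
This principle goes back to Bertolini, Darmon and Iovita \cite{BDI}, and its formulation in terms of principal series is due to Gehrmann and Rosso \cite{GR} (see also \cite{GP}).
Proposition \ref{leading} is the leading term formula of Spie\ss.
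We include a proof, along the lines of Dasgupta and Spie\ss~\cite{DS}, because we need it for all $K$, $\psi$ and $\ell$.

In Chapter 2 we produce the deformation.
In \cite{GR} and \cite{BGW} such deformations come from information on the local geometry or the dimension of an eigenvariety, which is not available for our fields.
We use only that the base changes of infinitely many members of a Hida family contribute to the cohomology over $K$ in one and the same degree, and that the support of a finitely generated module is closed.
For imaginary quadratic fields, families of this kind were studied in \cite{BW2}.
They determine the $\LI$-invariants of those homomorphisms that factor through the norm to the totally real field.
The remaining ones are determined by Galois symmetry.

\bigskip
\textbf{Notations.}
We fix an isomorphism $\overline{\Q}_p\cong\C$.
Coefficients lie in a finite extension $E$ of $\Q_p$ with valuation ring $O$.
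It contains the values of $\psi$ and the images of all embeddings of $K$, and it will be enlarged when necessary.
Unadorned tensor products of $O$-modules are taken over $O$, and $V^\vee=\Hom_O(V,O)$.
Since $O$ is complete, the functor $V\mapsto V^\vee$ preserves short exact sequences of torsion-free modules.

The number of Archimedean places of $K$ is denoted by $d$, the adeles by $\A$, the group of finite ideles by $\I$ and its maximal compact subgroup by $\widehat{\OO}^\ast$.
A superscript removes the indicated places, and $K_p=\prod_{\p\mid p}K_\p$.
For a prime $\p$ we have the valuation ring $\OO_\p$, a uniformizer $\varpi_\p$ and the norm $N\p$.
Local reciprocity maps send uniformizers to arithmetic Frobenius elements.
We put $G=\PGL_2$ and identify $x\in\mathbb{G}_m$ with $\smat{x}{0}{0}{1}\in G$.
The subgroup of $G(\OO_\p)$ of matrices that are upper triangular modulo $\p$ is called $J_\p$.
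Finally, $\cf_X$ is the characteristic function of a set $X$.

\section{Modular symbols and $\LI$-invariants}

\subsection{Principal series}\label{seclocal}
The three lemmas of this section are local. We fix a prime $\p\mid p$.

Let $R$ be $O$ or $O[[t]]$ and let $\delta\colon K_\p^\ast\to R^\ast$ be a continuous character.
We define $I(\delta)$ as the module of continuous functions $\varphi\colon K_\p^2\setminus\{0\}\to R$ with $\varphi(av)=\delta(a)^2\varphi(v)$ for $a\in K_\p^\ast$.
The group $G(K_\p)$ acts by
$$(g\varphi)(v)=\delta(\det g)\,\varphi(g^{-1}v).$$
The function which equals $\delta(y)^2$ at $(x,y)$ if $|x|\leq|y|$, and $\delta(x)^2$ otherwise, gives an $R$-linear isomorphism $I(\delta)\cong C(\PP(K_\p),R)$.
Via $f(z)=\varphi(z,1)$ we view $C_c(K_\p,R)$ as a submodule of $I(\delta)$. On it we have
\begin{align}\label{borel}
 \left(\smat{a}{b}{0}{1}f\right)(z)=\delta(a)\,f\big((z-b)/a\big).
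\end{align}

Let $m=(m_\tau)$ be a tuple of integers $m_\tau\geq 0$ indexed by the embeddings $\tau\colon K_\p\to E$, and let $V_m=\bigotimes_\tau(\mathrm{Sym}^{2m_\tau}\otimes\det^{-m_\tau})\circ\tau$.
We say that $\delta\colon K_\p^\ast\to O^\ast$ has \emph{weight} $m$ if $\delta=\delta^{\sm}\prod_\tau\tau^{m_\tau}$ with an unramified character $\delta^{\sm}$.
In that case we put $\alpha(\delta)=\delta^{\sm}(\varpi_\p)$.
Let $U_\p$ be the Hecke operator $\sum_{b\bmod\p}\smat{\varpi_\p}{b}{0}{1}$, viewed as an endomorphism of $\cind_{J_\p}^{G(K_\p)}V_m=V_m\otimes\cind_{J_\p}^{G(K_\p)}O$.
The next lemma is an ordinary variant of the resolution of Kohlhaase and Schraen \cite{KS}.

\begin{Lemma}\label{resolution}
Let $\delta$ have weight $m$.
There are a $J_\p$-stable lattice $B\subset V_m$, for which $P=\cind_{J_\p}^{G(K_\p)}B$ is stable under $u=\alpha(\delta)^{-1}U_\p$, and an equivariant map $P\to I(\delta)$ such that
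$$0\too(I(\delta)\otimes V)^\vee\too(P\otimes V)^\vee\xrightarrow{1-u}(P\otimes V)^\vee\too0$$
is exact for every torsion-free $O$-module $V$.
If $m=0$, then $B=O$ and the generator of $P$ is sent to $\cf_{\OO_\p}$.
\end{Lemma}

\begin{proof}
For an oriented edge $e$ of the Bruhat--Tits tree let $X_e\subset\PP(K_\p)$ be the set of ends through $e$, and let $I_e\subset I(\delta)$ be the functions supported above $X_e$.
The edge $e_0$ with $X_{e_0}=\OO_\p$ has stabilizer $J_\p$.
Put $Q=\bigoplus_eI_e$.
Let $u$ be the endomorphism of $Q$ which sends $\varphi\in I_e$ to the collection of its restrictions to the sets $X_{e'}$, where $e'$ runs through the $N\p$ successors of $e$.
We claim that
\begin{align}\label{tree}
 0\too Q\xrightarrow{1-u}Q\too I(\delta)\too0
\end{align}
is exact.
Consider first the analogous sequence for the ring $\mathcal{C}$ of locally constant $\Z$-valued functions on $\PP(K_\p)$.
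It comes from a sequence of sheaves on a profinite set, so exactness can be tested on stalks.
Every vertex is the origin of exactly one edge pointing to a given end. Hence each stalk is the augmented chain complex of the tree, which is exact.
The sequence splits over $\mathcal{C}$, and tensoring it with $I(\delta)$ over $\mathcal{C}$ gives \eqref{tree}.

Let $B\subset I_{e_0}$ consist of the functions which are given on $\OO_\p$ by a polynomial over $E$ of degree at most $2m_\tau$ in each $\tau(z)$.
It is a saturated submodule, isomorphic to a lattice in $V_m$.
By \eqref{borel} the submodule $P\subset Q$ which it generates is stable under $u$, and $u$ acts on it as $\alpha(\delta)^{-1}U_\p$.
Modulo $p^n$ every continuous function is constant on small discs. Therefore $u$ is locally nilpotent on $(Q/P)/p^n$, and $1-u$ is bijective on $((Q/P)\otimes V)^\vee$.
The lemma now follows from the dual of \eqref{tree}.
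\end{proof}

Let $\St=I(1)/O$ be the module of continuous $O$-valued functions on $\PP(K_\p)$ modulo constants.
For a continuous homomorphism $\lambda\colon K_\p^\ast\to O$ we recall Breuil's extension (cf.~\cite{Br} and \cite{Sp})
\begin{align}\label{extension}
 0\too\St\too\EE(\lambda)\too O\too0.
\end{align}
Its elements are the pairs $(\varphi,c)$, where $c\in O$ and $\varphi\colon K_\p^2\setminus\{0\}\to O$ is a continuous function, taken modulo constants, with $\varphi(av)=\varphi(v)+c\lambda(a)$.
The group acts on $\varphi$ by translation.
A lift of $1\in O$ is given by the function $\varphi_\lambda$ which equals $\lambda(y)$ for $|x|\leq|y|$ and $\lambda(x)$ otherwise.
In particular, the class of \eqref{extension} is linear in $\lambda$.

The formula
$$z_\lambda(a)=\lambda\cdot\cf_{\OO_\p}-(\lambda-\lambda(a))\cdot\cf_{a\OO_\p}$$
defines a $1$-cocycle of $K_\p^\ast$ with values in $C_c(K_\p,O)\subset I(1)$. Its value at the point $0$ is understood to be $\lambda(a)$.
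Let $0\to C_1\to C_0\to O\to0$ be the augmented chain complex of the tree with coefficients in $O$.

\begin{Lemma}\label{cocycle}
\begin{enumerate}[(i)]
\item The image of $z_\lambda$ in $\EE(\lambda)$ is a coboundary.
\item The extension $\EE(\ord_\p)$ is the push-out of $C_0$ along the equivariant map $C_1\to\St$ which sends $e_0$ to $\pm\cf_{\OO_\p}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $\varphi_\lambda(z,1)=\lambda(z)(1-\cf_{\OO_\p}(z))$, and so $a\varphi_\lambda-\varphi_\lambda=z_\lambda(a)-\lambda(a)$.\\
(ii) Send the class of a lattice $L\subset K_\p^2$ to the function $v\mapsto\max\{n\mid v\in\varpi_\p^nL\}$.
This is an equivariant map $C_0\to\EE(\ord_\p)$ over $O$.
The functions attached to $\OO_\p\oplus\OO_\p$ and to $\OO_\p\oplus\varpi_\p\OO_\p$ differ by $\cf_{\OO_\p}$.
\end{proof}

\begin{Lemma}\label{localdef}
Let $R=O[[t]]$ and suppose that $\delta\equiv1+t^k\lambda\bmod t^{k+1}$ for some $k\geq1$.
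Let $\FF\subset I(\delta)/t^{k+1}$ be the submodule of functions which are constant modulo $t^k$.
There is an exact sequence of $R[G(K_\p)]$-modules
$$0\too R/t^k\too\FF\too\EE(2\lambda)\too0,$$
where $G(K_\p)$ acts trivially on the left and $t$ acts as zero on the right.
On the submodule $t^kI(\delta)/t^{k+1}I(\delta)=I(1)$ the second map is the projection onto $\St$.
\end{Lemma}

\begin{proof}
Send $\varphi=\sum_{i=0}^k\varphi_it^i\in\FF$ to $(\varphi_k,\varphi_0)$.
The homogeneity of $\varphi$ amounts to $\varphi_k(av)=\varphi_k(v)+2\varphi_0\lambda(a)$, so the map is well defined and surjective.
It is equivariant because the factor $\delta(\det g)$ changes $\varphi_k$ only by a constant.
The kernel consists of the constant functions with values in $tR/t^{k+1}R$.
\end{proof}

\subsection{Cohomology with values in principal series}
We now introduce the global cohomology groups. They are a version of the adelic modular symbols of \cite{Sp} and \cite{BG}.

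Let $\pi$ be the cuspidal automorphic representation of $G(\A)$ attached to $A$.
Let $\epsilon$ be the sign character $\psi_\infty\circ\det$ of $G(K)$.
We fix a sufficiently divisible positive integer $M$ prime to $p$, and let $U\subset G(\A^{p,\infty})$ be the principal congruence subgroup of level $M$.
Put
$$\D=O[G(\A^{p,\infty})/U]\otimes_\Z\Div_0(\PP(K))\otimes\epsilon,$$
where $\Div_0$ denotes divisors of degree zero.

\begin{Def}
For an $O[G(K_p)]$-module $V$ we set
$$\M^i(V)=H^{i-1}\big(G(K),(V\otimes\D)^\vee\big).$$
\end{Def}

Short exact sequences of torsion-free modules $V$ give long exact sequences, on which the Hecke algebra $\mathcal{H}$ of $U$ in $G(\A^{p,\infty})$ acts.
Let $\T\subset\mathcal{H}$ be the $O$-algebra generated by the operators $T_{\mathfrak{l}}$ for $\mathfrak{l}\nmid Mp$.
Let $\Pi$ be a cuspidal representation which is unramified outside $Mp$ and has Hecke eigenvalues in $O$. For a $\T$-module $X$ we write $X_\Pi$ for the localization of $X\otimes E$ at the maximal ideal of $\T\otimes E$ given by $\Pi$.
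For a tuple $m$ indexed by all embeddings $K\to E$ we say that $\Pi$ has weight $m$ if it is cohomological with respect to $V_m$.

We need the following standard facts (cf.~\cite{Ha}).
Let $U_p\subset G(K_p)$ be a compact open subgroup and $B\subset V_m$ a $U_p$-stable lattice.
By Shapiro's Lemma $\M^i(\cind_{U_p}^{G(K_p)}B)$ is a finite sum of cohomology groups of arithmetic groups relative to their cusp stabilizers. So it is finitely generated over $O$.
After inverting $p$ it is the $\epsilon$-part of the compactly supported cohomology in degree $i$ of the locally symmetric space of level $U_pU$.
If $\Pi$ has weight $m$, there are Hecke equivariant isomorphisms
\begin{align}\label{harder}
 \M^i(\cind_{U_p}^{G(K_p)}B)_\Pi\cong\big((\Pi^\infty)^{U_pU}\big)^{\oplus n_i},\qquad n_i=0\text{ for }i<d,\quad n_d=1.
\end{align}

For a character $\delta=(\delta_\p)$ of $K_p^\ast$ with values in $R^\ast$ we let $I(\delta)$ be the tensor product over $R$ of the $I(\delta_\p)$.

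\begin{Proposition}\label{cohomology}
Let $\delta\colon K_p^\ast\to O^\ast$ have weight $m$.
\begin{enumerate}[(i)]
\item The $O$-modules $\M^i(I(\delta))$ are finitely generated.
\item If $\Pi$ has weight $m$, then $\M^i(I(\delta))_\Pi=0$ for $i<d$, and
$$\M^d(I(\delta))_\Pi\cong(\Pi^{p,\infty})^U\otimes\bigotimes_{\p\mid p}\ker\big(U_\p-\alpha(\delta_\p)\mid\Pi_\p^{J_\p}\big).$$
\end{enumerate}
\end{Proposition}

\begin{proof}
Start with the tensor product of the compact inductions $P$ of Lemma \ref{resolution}, and replace its factors by the $I(\delta_\p)$ one at a time.
At each step the lemma gives a long exact sequence
$$\M^{i-1}(P\otimes V)\too\M^i(I(\delta_\p)\otimes V)\too\M^i(P\otimes V)\xrightarrow{1-u}\M^i(P\otimes V),$$
where $V$ is the product of the other factors.
Thus finite generation and the vanishing of the $\Pi$-part below degree $d$ are preserved, and in degree $d$ we pass to the kernel of $1-u$.
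The claims follow from \eqref{harder}.
\end{proof}

Let $\delta_0$ be the unramified character of $K_p^\ast$ with $\delta_{0,\p}(\varpi_\p)=\alpha_\p$.
The $\alpha_\p$-eigenspace of $U_\p$ on $\pi_\p^{J_\p}$ is a line. Hence
\begin{align}\label{multone}
 \M^d(I(\delta_0))_\pi\cong(\pi^{p,\infty})^U,
\end{align}
and this is an absolutely irreducible $\mathcal{H}\otimes E$-module.

\subsection{Automorphic $\LI$-invariants and deformations}
In this section $\p\mid p$ is a prime of multiplicative reduction, so that $\delta_{0,\p}^2=1$.
We define the $\LI$-invariants at $\p$ and give a criterion for their vanishing.

Put $\nu=\delta_{0,\p}\circ\det$ and
$$N_0=\nu\otimes\bigotimes_{\q\mid p,\ \q\neq\p}I(\delta_{0,\q}).$$
Then $I(\delta_0)=I(1)\otimes N_0$, where $I(1)$ is the representation of $G(K_\p)$ from Section \ref{seclocal}.
The sequence \eqref{extension} yields connecting homomorphisms
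$$\partial_\lambda\colon\M^d(\St\otimes N_0)_\pi\too\M^{d+1}(N_0)_\pi.$$

\begin{Lemma}\label{vanishing}
\begin{enumerate}[(i)]
\item We have $\M^i(N_0)_\pi=0$ for $i\leq d$. In particular, the map $\M^d(\St\otimes N_0)_\pi\to\M^d(I(\delta_0))_\pi$ is bijective.
\item The map $\partial_{\ord_\p}$ is bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
The module $C_0\otimes\nu$ is compactly induced from the trivial representation of $G(\OO_\p)$, and $C_1\otimes\nu$ is a direct summand of $\cind_{J_\p}^{G(K_\p)}O$.
The representation $\pi_\p$ has no spherical vector and $\pi_\p^{J_\p}$ is a line.
We apply the proof of Proposition \ref{cohomology} at the primes $\q\neq\p$.
It shows that $\M^i(C_0\otimes N_0)_\pi=0$ for all $i$. Therefore
$$\M^{i+1}(N_0)_\pi\cong\M^i(C_1\otimes N_0)_\pi.$$
It also shows that the right hand side vanishes for $i<d$ and embeds into $(\pi^{p,\infty})^U$ for $i=d$.
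This proves (i).
By Lemma \ref{cocycle} (ii) the composition of $\partial_{\ord_\p}$ with this embedding is, up to sign, the isomorphism \eqref{multone}. This proves (ii).
\end{proof}

The maps $\partial_\lambda$ commute with $\mathcal{H}$. By Schur's Lemma the following definition makes sense.

\begin{Def}
The automorphic $\LI$-invariant $\LI_\p(\lambda)\in E$ is the scalar with $\partial_\lambda=\LI_\p(\lambda)\cdot\partial_{\ord_\p}$.
\end{Def}

We extend $\LI_\p$ to a linear form on the space $\Hom(K_\p^\ast,E)$ of continuous homomorphisms. It satisfies $\LI_\p(\ord_\p)=1$ and may a priori depend on $\epsilon$.

Now let $R=O[[t]]$ and let $\delta\colon K_p^\ast\to R^\ast$ be a continuous character with $\delta\equiv\delta_0\bmod t$. We put
$$\mathbf{M}^i(\delta)=H^{i-1}\big(G(K),\Hom_R(I(\delta)\otimes\D,R)\big).$$
Reduction modulo $t$ induces a map $\mathbf{M}^d(\delta)_\pi\to\M^d(I(\delta_0))_\pi$.
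We say that \emph{$\pi$ deforms along $\delta$} if this map is non-zero.

\begin{Proposition}\label{deformation}
Suppose that $\pi$ deforms along $\delta$ and that $\delta_\p\equiv\delta_{0,\p}\cdot(1+t^k\lambda)\bmod t^{k+1}$ for some $k\geq1$.
Then $\LI_\p(\lambda)=0$.
\end{Proposition}

No condition is imposed on the order to which $\delta_\q$ is constant for $\q\neq\p$.

\begin{proof}
Let $\Phi\neq0$ be in the image of $\mathbf{M}^d(\delta)_\pi$.
Multiplication by $t^k$ embeds $I(\delta_0)$ into $I(\delta)/t^{k+1}$.
If $\mu\colon I(\delta)\to R$ is $R$-linear, the coefficient of $t^k$ in $\mu$ is an $O$-linear form on $I(\delta)/t^{k+1}$, and its restriction to $I(\delta_0)$ is $\mu\bmod t$.
Hence $\Phi$ is the restriction of a class $\widetilde{\Phi}\in\M^d(I(\delta)/t^{k+1})_\pi$.

Write $I(\delta)=I(\delta_\p\delta_{0,\p}^{-1})\otimes_RN$ with $N=\nu\otimes\bigotimes_{\q\neq\p}I(\delta_\q)$.
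The module $N/t^{k+1}$ is flat over $R/t^{k+1}$ and $N/t=N_0$.
So Lemma \ref{localdef} gives a submodule $\FF\otimes_RN$ of $I(\delta)/t^{k+1}$, which contains $I(\delta_0)$, and an exact sequence
$$0\too N/t^k\too\FF\otimes_RN\too\EE(2\lambda)\otimes N_0\too0.$$
The first term is a successive extension of copies of $N_0$. Thus $\M^d(N/t^k)_\pi=0$ by Lemma \ref{vanishing} (i), and the restriction of $\widetilde{\Phi}$ to $\FF\otimes_RN$ comes from a class $\Psi\in\M^d(\EE(2\lambda)\otimes N_0)_\pi$.
The restriction of $\Psi$ to $\St\otimes N_0$ lies in the kernel of $\partial_{2\lambda}$.
It is non-zero, because its pullback to $I(\delta_0)$ is $\Phi$.
As $\partial_{\ord_\p}$ is injective, we get $\LI_\p(2\lambda)=0$.
\end{proof}

\subsection{Homology classes and the leading term}\label{secleading}
We construct $\Theta$ as a cap product, as in \cite{Sp}, \cite{De} and \cite{BG}, and compute its leading term by the method of \cite{DS}.

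Let $S'$ be a set of primes above $p$.
By Shapiro's Lemma and the unit theorem the groups $H_i(K^\ast,\Q[\I^{S'}/\widehat{\OO}^{\ast,S'}])$ vanish for $i>d-1+|S'|$.
In degree $d-1+|S'|$ we obtain the regular representation of the $S'$-class group, so the $\I$-invariant classes form a line.
For $S'=\emptyset$ we fix a generator $\vartheta$ of this line.

Identify $\Q[K_\p^\ast/\OO_\p^\ast]$ with a space of functions on $K_\p$ and consider the cocycle $z_\p(a)=\cf_{\OO_\p}-\cf_{a\OO_\p}$ with values in it.
Up to sign it describes the extension
$$0\too\Q[K_\p^\ast/\OO_\p^\ast]\too\bigoplus_{n\in\Z}\Q\cdot\cf_{\varpi_\p^n\OO_\p}\too\Q\too0$$
given by evaluation at $0$.
The middle term is again isomorphic to $\Q[K_\p^\ast/\OO_\p^\ast]$.
It follows that for $\p\in S'$ the cap product with $z_\p$ maps the top homology for $S'$ injectively and $\I$-equivariantly into the top homology for $S'\setminus\{\p\}$.
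Writing $S=\{\p_1,\dots,\p_r\}$, we therefore find a unique invariant class $\vartheta^S$ with
\begin{align}\label{fundamental}
 \vartheta=(z_{\p_1}\cup\dots\cup z_{\p_r})\cap\vartheta^S.
\end{align}

Let $\Lambda$ be a finite-dimensional commutative $E$-algebra, $\chi\colon\Gamma\to\Lambda^\ast$ a continuous character and $\omega=\psi\chi$.
We let $\I$ act on
$$\mathcal{V}_\omega=I(\delta_0)\otimes O[G(\A^{p,\infty})/U]\otimes\Lambda$$
by $x\ast v=\omega(x)\,xv$. On $K^\ast$ this is the natural action twisted by $\epsilon$.
Let $\xi$ be the average of the elements $\psi(x)[xU]$ over $x\in\widehat{\OO}^{\ast,p}$.
Let $\varphi=\otimes\varphi_\p\in I(\delta_0)\otimes\Lambda$, where each $\varphi_\p$ is fixed by the $\ast$-action of $\OO_\p^\ast$.
Then we have an $\I$-equivariant map
$$j_{\omega,\varphi}\colon\Q[\I/\widehat{\OO}^\ast]\too\mathcal{V}_\omega,\qquad[x]\longmapsto x\ast(\varphi\otimes\xi).$$
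It is the tensor product of local maps $j_\p$ for $\p\mid p$ and a map away from $p$.

Let $\Phi\in\M^d(I(\delta_0))_\pi$ correspond under \eqref{multone} to the vector which becomes the new vector of $\pi^{p,\infty}\otimes\psi$ after twisting.
Restricting $\Phi$ to $K^\ast$ and evaluating at the divisor $(0)-(\infty)$, we get a $\Lambda$-linear form $\langle\Phi,\cdot\rangle$ on $H_{d-1}(K^\ast,\mathcal{V}_\omega)$.

Suppose that $\chi$ has finite order and that each $\varphi_\p$ is a locally constant function with compact support on $K_\p$.
Then $\langle\Phi,j_{\omega,\varphi}\vartheta\rangle$ is the Hecke integral against $\omega$ of the vector in $\pi$ determined by $\Phi$ and $\varphi$.
Its Archimedean factor is non-zero and independent of $\chi$ (cf.~\cite{H3} and \cite{De}).
So there are $\Omega\in\C^\ast$ and $\gamma\in\Gamma$, the latter accounting for the different of $K$, such that
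\begin{align}\label{hecke}
 \chi(\gamma)\,\langle\Phi,j_{\omega,\varphi}\vartheta\rangle=\frac{L(A,\omega,1)}{\Omega}\prod_{\p\mid p}\frac{Z_\p(\varphi_\p)}{L_\p(A,\omega,1)}.
\end{align}
Here $Z_\p$ is the local zeta integral for the Whittaker functional $f\mapsto\int f(z)\mathbf{e}_\p(z)dz$.
By \eqref{borel} it is given by
$$Z_\p(f)=\int_{K_\p^\ast}\delta_{0,\p}\omega_\p(a)\,|a|\int_{K_\p}f(z)\mathbf{e}_\p(az)\,dz\,d^\ast a,$$
where $\OO_\p$ and $\OO_\p^\ast$ have volume $1$.
For unramified $\omega_\p$ we find
\begin{align}\label{zeta}
 Z_\p(\cf_{\varpi_\p^n\OO_\p})=(\alpha_\p\omega(\p))^{-n}\,\big(1-\alpha_\p\omega(\p)/N\p\big)^{-1}.
\end{align}
Together with the usual Gauss sum computation in the ramified case this gives $Z_\p(\omega_\p\cf_{\OO_\p^\ast})=e_\p(\omega)L_\p(A,\omega,1)$.

Put $\varphi_\omega=\otimes_\p\,\omega_\p\cf_{\OO_\p^\ast}$.
After choosing a cocycle for $\Phi$ and a cycle for $\vartheta$, the expression $\langle\Phi,j_{\omega,\varphi_\omega}\vartheta\rangle$ becomes a finite sum of integrals of translates of $\chi$ against bounded measures.
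Hence there is an element $\Theta\in O[[\Gamma]]\otimes E$ with
$$\chi(\Theta)=\chi(\gamma)\,\langle\Phi,j_{\omega,\varphi_\omega}\vartheta\rangle$$
for all $\Lambda$ and $\chi$. By \eqref{hecke} it satisfies \eqref{interpolation}, and this property determines it.

\begin{Proposition}\label{leading}
For every $\ell$ we have
$$L_p(A,\psi,\ell,s)=\prod_{\p\in S}\LI_\p(\ell_\p)\cdot\prod_{\p\mid p,\ \p\notin S}e_\p(\psi)\cdot\frac{L(A,\psi,1)}{\Omega}\cdot s^r+O(s^{r+1}).$$
\end{Proposition}

\begin{proof}
Take $\Lambda=E[s]/(s^{r+1})$ and $\chi=\exp(s\,\ell)$.
For $\p\in S$ we have $\delta_{0,\p}\psi_\p=1$. So the action at $\p$ is $(a\ast f)(z)=\chi_\p(a)f(z/a)$, and $j_\p$ is multiplication by the function $\chi_\p$.
Subtracting the coboundary $\cf_{\OO_\p}-a\ast\cf_{\OO_\p}$ from $j_\p(z_\p(a))$ leaves the cocycle
$$(\chi_\p-1)\cf_{\OO_\p}-(\chi_\p-\chi_\p(a))\cf_{a\OO_\p}\equiv s\cdot z_{\ell_\p}(a)\bmod s^2.$$
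We insert this into \eqref{fundamental}. The cup product of the $r$ cocycles is divisible by $s^r$, so we may put $s=0$ in all other terms. The result is
$$\chi(\Theta)=s^r\cdot\beta(\ell_{\p_1},\dots,\ell_{\p_r}),\qquad\beta(\lambda_1,\dots,\lambda_r)=\big\langle\Phi,(z_{\lambda_1}\cup\dots\cup z_{\lambda_r})\cap j^S\vartheta^S\big\rangle,$$
where $j^S$ is the part of $j_{\psi,\varphi_\psi}$ away from $S$.

The form $\beta$ is multilinear.
Suppose that $\LI_{\p_i}(\lambda_i)=0$, and scale $\lambda_i$ so that it takes values in $O$.
Then $\Phi$ is the pullback of a class in $\M^d(\EE(\lambda_i)\otimes N_0)_\pi$.
Thus $t_0\Phi$ is a pullback from $\M^d(\EE(\lambda_i)\otimes N_0)\otimes E$ for some $t_0\in\T$ which acts on $\Phi$ as a non-zero scalar.
Lemma \ref{cocycle} (i) now shows that $\beta(\lambda_1,\dots,\lambda_r)=0$.
Applying this to $\lambda_i=\ell_{\p_i}-\LI_{\p_i}(\ell_{\p_i})\ord_{\p_i}$ we get
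$$\beta(\ell_{\p_1},\dots,\ell_{\p_r})=\prod_{\p\in S}\LI_\p(\ell_\p)\cdot\beta(\ord_{\p_1},\dots,\ord_{\p_r}).$$
Both $z_\p$ and $z_{\ord_\p}$ vanish on $\OO_\p^\ast$, and their values at $\varpi_\p$ are $\cf_{\OO_\p^\ast}$ and $\cf_{\varpi_\p\OO_\p}$.
By \eqref{fundamental} the last factor is therefore $\langle\Phi,j_{\psi,\varphi}\vartheta\rangle$, where $\varphi_\p=\cf_{\varpi_\p\OO_\p}$ for $\p\in S$ and $\varphi_\p=\psi_\p\cf_{\OO_\p^\ast}$ otherwise.
For $\p\in S$ equation \eqref{zeta} reads $Z_\p(\cf_{\varpi_\p\OO_\p})=L_\p(A,\psi,1)$. We conclude by \eqref{hecke}.
\end{proof}

\section{Base change}

\subsection{Hida families over $K$}
We specify the curves to which our method applies and attach to them characters $\delta$ as in Proposition \ref{deformation}.

Galois representations are normalized as follows: the automorphic representation has a central character of finite order, and the trace of an arithmetic Frobenius element at $\mathfrak{l}$ is the eigenvalue of $T_{\mathfrak{l}}$.

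\begin{Def}\label{comesfrom}
Let $F\subseteq K$ be a totally real field such that $K$ is obtained from $F$ by a finite sequence of cyclic extensions.
We say that $A$ \emph{comes from $F$} if $A$ has no complex multiplication and
$$V_pA\otimes\overline{\Q}_p\cong\rho_f|_{G_K}\otimes\eta$$
for a Hilbert newform $f$ over $F$ of parallel weight $2$ and a character $\eta$ of $G_K$ of finite order.
\end{Def}

Such a curve is modular: by \cite{La} the form $f$ has a base change to $K$, and $\pi$ is its twist by $\eta$.

\begin{Remark}\label{examples}
Let $K/F$ be as in the definition and let $A$ be without complex multiplication.
\begin{enumerate}[(i)]
\item If $j(A)$ is the $j$-invariant of a modular elliptic curve over $F$, then $A$ comes from $F$. If $[F:\Q]\leq2$, it suffices that $j(A)\in F$ (cf.~\cite{BCDT} and \cite{FLS}).
\item If $F=\Q$, then every $\Q$-curve comes from $F$. Indeed, by \cite{Ri} and \cite{KW} its Tate module agrees with some $\rho_f$ on an open subgroup of $G_K$, and Schur's Lemma provides $\eta$.
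\end{enumerate}
\end{Remark}

From now on we assume that $A$ comes from $F$.
Let $w=(w_\sigma)$ be a tuple of positive integers indexed by the embeddings of $F$ into $E$.
For an embedding $\tau$ of $K$ we put $w_\tau=w_{\tau|_F}$.
Recall that $R=O[[t]]$.

\begin{Proposition}\label{family}
After enlarging $E$ there are a homomorphism $\theta\colon\T\to R$ of $O$-algebras, a continuous character $\delta\colon K_p^\ast\to R^\ast$ and infinitely many distinct elements $t_n$ of the maximal ideal of $O$ with the following properties.
\begin{enumerate}[(i)]
\item At $t=0$ the map $\theta$ specializes to the Hecke eigenvalues of $\pi$, and $\delta$ to $\delta_0$.
\item At $t=t_n$ the character $\delta$ specializes to a character $\delta_n$ of weight $m_nw$ for an integer $m_n\geq1$, and $\theta$ to the Hecke eigenvalues of a cuspidal representation $\pi_n$ of $G(\A)$ of weight $m_nw$. Moreover, $\M^d(I(\delta_n))_{\pi_n}\neq0$.
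\item Let $\p\mid p$ be a prime of multiplicative reduction. Then $\delta_\p\equiv\delta_{0,\p}\cdot(1+t^k\lambda)\bmod t^{k+1}$ for some $k\geq1$, where $\lambda(q_\p)=0$ and the restriction of $\lambda$ to $\OO_\p^\ast$ is a non-zero multiple of $\sum_{\tau\colon K_\p\to E}w_\tau\log_p\circ\tau$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $v$ be a prime of $F$ above $p$.
On an open subgroup of finite index in the Weil group, the semisimplified local parameter of $f$ at $v$ is a sum of two characters of different $p$-adic slopes, one of which is zero. This follows from our assumption on the reduction of $A$.
The slope decomposition is stable under the whole Weil group. So $f$ is nearly ordinary at $v$.

We use the following results of Hida (cf.~\cite{H1} and \cite{H2}).
The nearly ordinary Hecke algebra $\mathbf{h}$ of the tame level of $f$ is finite and torsion-free over the Iwasawa algebra of weights.
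Its points above arithmetic weights are the nearly ordinary cuspidal eigenforms of these weights.
It carries a continuous two-dimensional pseudo-character of $G_F$ which interpolates their Galois representations.
At $v\mid p$ this pseudo-character is a sum of two characters. One of them, $\kappa_v\colon F_v^\ast\to\mathbf{h}^\ast$, interpolates the nearly ordinary quotients. Its restriction to $\OO_v^\ast$ is given by the weight, and at a classical point its smooth part is the character defined by the nearly ordinary eigenvector in the local component at $v$.

Consider the line of weights, with parameter $m$, on which the central character is that of $f$ and
\begin{align}\label{weights}
 \kappa_v(x)=\kappa_{v,f}(x)\cdot\exp\Big(m\sum_{\sigma\colon F_v\to E}w_\sigma\log_p\sigma(x)\Big)\qquad\text{for all }v\mid p,\ x\in\OO_v^\ast.
\end{align}
If $m$ is a sufficiently divisible positive integer, the exponential equals $\prod_\sigma\sigma(x)^{mw_\sigma}$ and we get the arithmetic weight $(2+2mw_\sigma)_\sigma$.
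By going-down there is an irreducible curve in $\operatorname{Spec}\mathbf{h}[1/p]$ through $f$ which dominates this line.
A small open disc in its normalization, centred above $f$, gives a map $\mathbf{h}\to R$.
On the disc $m$ is a non-constant function of $t$ that vanishes at $0$.
Hence there are points $t_n\to0$ at which $m$ takes sufficiently divisible positive integral values $m_n$.
Their degrees over $E$ are bounded, so we may assume that $t_n\in O$.
Let $f_n$ be the corresponding eigenforms.

Restrict the pseudo-character to $G_K$ and twist it by $\eta$. We obtain an $R$-valued pseudo-character $T$ with determinant $\chi_{\cyc}$.
We put $\theta(T_{\mathfrak{l}})=T(\mathrm{Frob}_{\mathfrak{l}})$ and $\delta_\p=(\kappa_v\circ N_{K_\p/F_v})\cdot\eta_\p$. Then (i) holds.

Absolute irreducibility is an open condition and holds for $V_pA$. So $\rho_{f_n}|_{G_K}$ is absolutely irreducible for almost all $n$, and we discard the other $n$.
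By \cite{La} the form $f_n$ has a cuspidal base change to $K$, compatible with local base change at all places. Let $\pi_n$ be its twist by $\eta$.
It has trivial central character and weight $m_nw$.
Its conductor away from $p$ is bounded in terms of $f$, $K$ and $\eta$, so $(\pi_n^{p,\infty})^U\neq0$ by our choice of $M$.
Since $\delta_0$ is unramified, \eqref{weights} shows that $\delta_n$ has weight $m_nw$.
The number $\alpha=\alpha(\delta_{n,\p})$ has negative valuation. Therefore $\pi_{n,\p}$ is the irreducible unramified principal series with Hecke roots $\alpha$ and $N\p/\alpha$, and $\alpha$ is an eigenvalue of $U_\p$ on $\pi_{n,\p}^{J_\p}$.
Now (ii) follows from Proposition \ref{cohomology}.

Part (iii) is the computation of Greenberg and Stevens \cite{GS}.
By \eqref{weights} the character $\delta_\p$ is not constant. So there is a congruence as stated with $\lambda\neq0$.
By \cite{Ny} the pseudo-character $T$ is the trace of a deformation $\rho$ of $V_pA\otimes E$ to $E[[t]]$.
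On $G_{K_\p}$ its trace is $\chi_{\cyc}\delta_\p^{-1}+\delta_\p$, so there is a saturated stable line.
This line reduces to the unique stable line of $V_pA\otimes E$. Hence its character is $\chi_{\cyc}\delta_\p^{-1}$.
We get a class
$$c\in H^1\big(K_\p,E[[t]]/(t^{k+1})(\chi_{\cyc}\delta_\p^{-2})\big).$$
By Tate's uniformization its reduction $c_0$ modulo $t$ is a non-zero multiple of the Kummer class of $q_\p$.
The coefficient module is an extension of $E[[t]]/(t^k)(1)$ by $E(1)$, and the connecting homomorphism sends $c\bmod t^k$ to $\pm2\lambda\cup c_0$.
So $\lambda\cup c_0=0$, which means $\lambda(q_\p)=0$ by local class field theory.
As $\ord_\p(q_\p)\neq0$ and $\lambda\neq0$, the restriction of $\lambda$ to $\OO_\p^\ast$ is non-zero. Its shape is given by \eqref{weights}.
\end{proof}

\subsection{Lifting modular symbols}
The representations $\pi_n$ are the only information on the cohomology of the family that we have. We show that it is enough.

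\begin{Proposition}\label{lifting}
The representation $\pi$ deforms along the character $\delta$ of Proposition \ref{family}.
\end{Proposition}

\begin{proof}
Put $W=\Hom_R(I(\delta)\otimes\D,R)$ and $\mathbf{M}^i=\mathbf{M}^i(\delta)$.
Let $x$ be an element of the maximal ideal of $O$, and let $\delta_x$ be the specialization of $\delta$ at $t=x$.
The isomorphisms $I(\delta_\p)\cong C(\PP(K_\p),R)$ show that $W\cong(I(\delta_x)\otimes\D)^\vee[[t-x]]$ as an $R$-module. Modulo $t-x$ this identification is equivariant.
Hence there are exact sequences
\begin{align}\label{control}
 0\too\mathbf{M}^i/(t-x)\too\M^i(I(\delta_x))\too\mathbf{M}^{i+1}[t-x]\too0.
\end{align}
By Proposition \ref{cohomology} (i) the cohomology groups of the modules $W/t^n$ are finitely generated over $O$, hence compact.
So their inverse systems have no higher limits, and $\mathbf{M}^i=\varprojlim_nH^{i-1}(G(K),W/t^n)$ is a compact $R$-module.
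By \eqref{control} for $x=0$ and the topological version of Nakayama's Lemma it is finitely generated.

In particular $\mathbf{M}^{d+1}[t-t_n]\otimes E=0$ for almost all $n$.
For these $n$ the sequence \eqref{control} and Proposition \ref{family} (ii) give $(\mathbf{M}^d/(t-t_n))_{\pi_n}\neq0$.
Let $\mathfrak{a}\subseteq\T\otimes R$ be the annihilator of $\mathbf{M}^d$, and extend $\theta$ to an $R$-linear map $\T\otimes R\to R$.
We have just seen that every element of $\theta(\mathfrak{a})$ vanishes at almost all $t_n$. By the Weierstrass preparation theorem, $\theta(\mathfrak{a})=0$.

Thus the kernel of $\theta\bmod t$ is a prime ideal containing $\mathfrak{a}$. It lies in the support of the finitely generated module $\mathbf{M}^d$.
By Nakayama's Lemma and Proposition \ref{family} (i) we get $(\mathbf{M}^d/t)_\pi\neq0$.
By \eqref{control} this quotient of $\mathbf{M}^d_\pi$ injects into $\M^d(I(\delta_0))_\pi$.
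\end{proof}

\subsection{Tate periods and exceptional zeros}
We can now compare the two kinds of $\LI$-invariants and deduce the main result. Consider the following condition.
\begin{enumerate}[(G)]
\item[(G)] The extension $K/F$ is Galois, $A$ is isogenous over $K$ to all its $\Gal(K/F)$-conjugates, and $\psi_\infty$ is invariant under $\Gal(K/F)$.
\end{enumerate}

\begin{Theorem}\label{equality}
Suppose that $A$ comes from $F$. Let $\p\mid p$ be a prime of multiplicative reduction and $v$ the prime of $F$ below it. Then
$$\LI_\p(\lambda)=\frac{\lambda(q_\p)}{\ord_\p(q_\p)}$$
for all $\lambda\in\Hom(F_v^\ast,E)\circ N_{K_\p/F_v}$.
If \emph{(G)} holds, the equality is valid for all $\lambda\in\Hom(K_\p^\ast,E)$.
\end{Theorem}

\begin{proof}
Both sides are linear in $\lambda$, and both take the value $1$ at $\ord_\p$.
For each $w$ let $\lambda_w$ be the homomorphism of Proposition \ref{family} (iii).
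By Propositions \ref{lifting} and \ref{deformation} both sides vanish at $\lambda_w$.
Finitely many of the $\lambda_w$ together with $\ord_\p$ span the space $\Hom(F_v^\ast,E)\circ N_{K_\p/F_v}$. This gives the first assertion.

Assume (G) and let $\sigma$ be an element of the decomposition group $\Gal(K_\p/F_v)$.
It acts on $G(K)$, $G(\A)$ and $\PP(K)$, and it preserves $U$, $\epsilon$, $\delta_0$ and the isomorphism class of $\pi$.
By transport of structure it induces automorphisms of the source and the target of $\partial_\lambda$, and these intertwine $\partial_\lambda$ with $\partial_{\lambda\circ\sigma}$.
Since $\ord_\p\circ\,\sigma=\ord_\p$, we get $\LI_\p(\lambda\circ\sigma)=\LI_\p(\lambda)$.

The right hand side has the same invariance. Indeed, $q_\p$ and $\sigma(q_\p)$ are Tate periods of isogenous curves and have equal valuations, so their quotient is a root of unity.
An invariant linear form is determined by its values on the elements $\sum_\sigma\lambda\circ\sigma=\lambda\circ N_{K_\p/F_v}$. On these the two sides agree.
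\end{proof}

\begin{Theorem}\label{MainTheorem}
Let $p$ be an odd prime and let $A$ be an elliptic curve over $K$ with good ordinary or multiplicative reduction at all primes above $p$.
Suppose that $A$ comes from the totally real field $F$.
Then the exceptional zero formula \eqref{EZC} holds in each of the following cases.
\begin{enumerate}[(i)]
\item The character $\psi$ is arbitrary, and $\ell_\p$ factors through $N_{K_\p/F_v}$ for all $\p\in S$. This includes $\ell=\ell_{\cyc}$.
\item Condition \emph{(G)} holds and $\ell$ is arbitrary.
\end{enumerate}
\end{Theorem}

\begin{proof}
Insert Theorem \ref{equality} into Proposition \ref{leading}.
\end{proof}

\begin{Remark}
The assumption that $K/F$ is a tower of cyclic extensions was used only to obtain the base changes of $f$ and of infinitely many $f_n$.
Both theorems hold for every finite extension $K/F$ for which these base changes exist and are compatible with local base change.
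\end{Remark}

It remains to derive the theorem of the introduction.
There $j(A)$ is rational and not integral at $p$, so $A$ has no complex multiplication.
The field $K$ is either totally real or totally imaginary.
In the first case $A$ is modular by \cite{BCDT} and \cite{La}, and we take $F=K$.
In the second case $\psi_\infty$ is trivial, and we take $F=\Q$.
Either way $A$ comes from $F$ and (G) holds for every $\psi$. So \eqref{EZC} follows from Theorem \ref{MainTheorem}.
All the periods $q_\p$ are equal to one element $q\in\Q_p^\ast$, which is transcendental by \cite{BDGP}.
Hence $\ell_{\cyc,\p}(q_\p)=[K_\p:\Q_p]\log_p(q)\neq0$, and the coefficient of $s^r$ in $L_p(A,\psi,\ell_{\cyc},s)$ is a non-zero multiple of $L(A,\psi,1)$.

\end{document}
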